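# No phase transition at the threshold exponent of the one-dimensional bond diluted Levy spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Ising chain in which two spins at distance $r$ are coupled by $J=\pm1$ with probability of order $r^{-\rho}$. We prove that at the threshold $\rho=2$ the model is paramagnetic at every positive temperature, whatever the mean coordination number. The Gibbs measure is unique, correlations decay as $r^{-2}$, and the spin glass susceptibility $\chi$ and correlation length $\xi$ are finite. A Kosterlitz-Thouless phase is therefore excluded. We also prove that the critical temperature tends to zero as $\rho\uparrow2$. Finally, we find the exact tail of the correlation function. It gives $\xi\propto\tanh^2(1/T)\,\chi$ at $\rho=2$, with an explicit constant and no logarithmic corrections.

## I. Introduction and model definition

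Spin glass chains with power-law interactions [1] serve as substitutes for short-range models, with the decay exponent in the role of the dimension. Their diluted version [2] can be simulated at large sizes. Leuzzi, Parisi, Ricci-Tersenghi and Ruiz-Lorenzo [3] extrapolated such simulations to infinite volume for $\rho=5/3$, $9/5$ and $2$.

For $\rho=2$ they list two possibilities, a Kosterlitz-Thouless transition or a transition at $T=0$. Their data, taken at $T\ge0.5$, favor the second. They also observe a drift of $\chi/\xi$, which could be a logarithm or a small power. We settle both questions by proof.

The Hamiltonian is
$$
\mathcal H=-\sum_{e=\{u,v\}}J_e\,\sigma_u\sigma_v,\qquad \sigma_u=\pm1, \tag{1}
$$
on $\mathbb Z$ or on a ring whose length $L$ is a power of two. The couplings are independent. For a pair at distance $r$, $J_e=\pm1$ with probability $p(r)/2$ each, and $J_e=0$ otherwise. We write $p\in\mathcal P(A,\rho)$ if
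$$
A^{-1}r^{-\rho}\le-\log[1-p(r)]\le A\,r^{-\rho}\qquad(r\ge1). \tag{2}
$$
This holds for some $A$ whenever $0<p(r)<1$ and $r^\rho p(r)$ has a finite positive limit. An example is $p(r)=1-\exp(-ar^{-\rho})$, with $a$ fixed by a mean coordination number $z=6$.

Table I lists the rigorous results. For $\rho>2$, absence of a transition was proved in Ref. [4] for the fully connected model and in Ref. [5] for the diluted one. For $1<\rho<2$, a spin glass phase of the fully connected Gaussian model was recently established by Franz [6] and by Okuyama and Ohzeki [7]. Franz, Parisi and Ricci-Tersenghi [8] proved replica symmetry breaking in the same range. None of these results covers $\rho=2$. There, an approximate renormalization analysis of the fully connected model by Moore [9] predicts $T_c=0$.

| $\rho$ | model | behavior |
|---|---|---|
| $(1,2)$ | fully connected | spin glass at low $T$ [6–8] |
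| $\rho\uparrow2$ | diluted | $T_c\to0$ (this work) |
| $2$ | diluted | unique state and finite $\chi,\xi$ for all $T>0$ (this work) |
| $>2$ | both | no transition [4,5] |

*Table I. Rigorous results for power-law spin glass chains.*

The threshold case cannot be decided from the graph of bonds alone. At $\rho=2$ and large amplitude this graph percolates [10], so the proof has to use the random signs.

## II. Observables and main results

Let $\beta=1/T$ and $t=\tanh\beta$. We denote the thermal average by $\langle\cdot\rangle$ and the expectation over all randomness by $\mathbb E$. The spin glass correlation function is $C_L(r)=\mathbb E\langle\sigma_0\sigma_r\rangle^2$, with $L=\infty$ for the infinite chain. As in Ref. [3], its Fourier transform defines
$$
\chi_L=\tilde C_L(0),\qquad
\xi_L=\frac L{2\pi}\left[\frac{\tilde C_L(0)}{\tilde C_L(2\pi/L)}-1\right]^{1/(\rho-1)}. \tag{3}
$$

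**Theorem 1.** *For every $A\ge1$ and $T_0>0$ there are $\varepsilon>0$ and $K_*<\infty$ with the following property. Let $2-\varepsilon\le\rho\le2$, $p\in\mathcal P(A,\rho)$ and $T\ge T_0$. Then the infinite chain almost surely has a unique Gibbs measure, and*
$$
\mathbb E\,|\langle\sigma_0\sigma_r\rangle|\le K_*\,r^{-\rho}\qquad(1\le r\le L/2,\ L\le\infty). \tag{4}
$$

At $\rho=2$ the theorem applies to every $T>0$. If $T_c(\rho)$ is the supremum of the temperatures at which uniqueness fails or $\chi_L$ is unbounded, it also gives $T_c(\rho)\to0$ as $\rho\uparrow2$ at fixed $A$.

**Theorem 2.** *Suppose in addition that $r^\rho p(r)\to a$. Then $\chi_L\to\chi=\sum_{r\in\mathbb Z}C_\infty(r)<\infty$, and*
$$
\frac{C_L(r)}{p(r)}\longrightarrow t^2\chi^2\qquad(r\to\infty,\ \text{uniformly in }L\ge2r). \tag{5}
$$
*Moreover $\xi_L\to\xi$, where*
$$
\xi^{\rho-1}=\kappa_\rho\,a\,t^2\chi,\qquad
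\kappa_\rho=2\int_0^\pi\frac{1-\cos y}{y^\rho}\,dy. \tag{6}
$$
*In particular $\kappa_2=2\,\mathrm{Si}(\pi)-4/\pi\simeq2.43$.*

The proofs use two finite-size order parameters. A *bond* is a pair with $J_e\neq0$. For an interval $B$, let $\partial B$ be the set of its sites that have a bond leaving $B$, and call $B\setminus\partial B$ its *interior*. Let $m_u^B(\sigma)$ be the Gibbs mean of $\sigma_u$ when the spins on $\partial B$ are fixed to their values in $\sigma$. Set
$$
Q(B)=\max_\sigma\frac1{|B|}\sum_{u\in B}m_u^B(\sigma)^2,\qquad
W(B)=\frac1{|B|}\sum_{u\in B}\max_\sigma|m_u^B(\sigma)|. \tag{7}
$$
Fixing more spins can only increase $Q$ and $W$, because the old magnetizations are averages of the new ones. The interiors of disjoint intervals are independent once the other spins are given.

We divide the chain into *cells* of $R$ consecutive sites. A pair is *long* if its two cells are more than $\ell$ cells apart, and *short* otherwise. The symbol $m_u$, without superscript, is the magnetization of $u$ in its own cell after all long bonds are erased. We put $M_u=\max_\sigma|m_u|$.

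A long bond $e=\{u,v\}$ is *isolated* if no other long bond meets its two cells. For such a bond, sum over the interior spins of both cells, with interiors defined by the short bonds. This replaces its Boltzmann factor $1+tJ_e\sigma_u\sigma_v$ by
$$
1+f_e,\qquad f_e=tJ_e\,m_um_v. \tag{8}
$$

Section III shows that $Q$ becomes small at $\rho=2$. Section IV turns small magnetizations into a subcritical percolation problem. Section V applies this twice, first to show that $W$ is small and then to prove the theorems.

The constants $c,K>0$ may change from line to line. They depend only on $A$ and on the temperature (on $T_0$ from Sec. IV on), and never on $R$ or $\ell$.

## III. Stationary states at $\rho=2$

**Proposition 1.** *If $\rho=2$ and $\beta<\infty$, then $\liminf_{n\to\infty}\mathbb E\,Q([1,n])=0$.*

The case $\beta=0$ is immediate, so let $\beta>0$. We call a joint law of $(J,\sigma)$ on $\mathbb Z$ *admissible* if it satisfies three conditions:

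1. It is shift invariant, and $J$ has the law of Sec. I.
2. The conditional law $\mu_J$ of $\sigma$ is a Gibbs measure for $J$.
3. For a fixed $\Gamma<\infty$, almost surely $\mu_{J'}\le\Gamma\mu_J$ whenever $J'$ differs from $J$ on one pair.

Constants in this section may also depend on $\Gamma$. Let $\mathcal T$ be the tail $\sigma$-field of the spins. The pure-state averages are
$$
\hat m_u=\mu_J(\sigma_u\mid\mathcal T),\qquad x_e=\mu_J(\sigma_u\sigma_v\mid\mathcal T).
$$
By reverse martingale convergence, they are the $L^2$ limits of the corresponding finite-volume conditional averages. Proposition 1 follows from Lemmas 1 and 3 below.

### A. Selecting the most ordered state

**Lemma 1.** *If $\liminf_n\mathbb E\,Q([1,n])=q$, there is an admissible law with $\mathbb E\,\hat m_0^2\ge q$.*

*Proof.* Let $\Lambda=[1,R^2]$, a union of $R$ cells $U$. Let $\mu^0$ be the Gibbs measure on $\Lambda$ with free boundary conditions. Define $\mu^V\propto e^V\mu^0$, where
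$$
V=\frac1R\sum_U\sum_{u\in U}(m_u^U)^2 .
$$
Let $\tau$ be a configuration on $\partial\Lambda$ attaining $Q(\Lambda)$. Convexity and Jensen's inequality give
$$
\mu^V(V)\ge\log\mu^0(e^V)\ge\log\mu^0(\tau)+\mu^0(V\mid\tau)\ge\log\mu^0(\tau)+R\,Q(\Lambda).
$$
Also $-\log\mu^0(\tau)\le\sum_{u\in\partial\Lambda}(\log2+2\beta\deg u)$, and this has mean at most $K\log R$. Hence the average of $\mathbb E\,\mu^V[(m_u^U)^2]$ over $u\in\Lambda$ is at least $q-o(1)$.

Set the spins outside $\Lambda$ to $+1$, move a uniformly chosen site of $\Lambda$ to the origin, and take a subsequential weak limit as $R\to\infty$. The limit satisfies condition 1.

The function $V$ does not involve the interior spins of any cell. A fixed finite set lies in such an interior with probability tending to one, which gives condition 2. The passage to the limit is allowed because $J$ has a fixed law and a locally finite graph. The Gibbs kernels and $m_0^B$ therefore equal cylinder functions outside events of uniformly small probability.

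Changing one coupling changes the exponent $-\beta\mathcal H+V$ by at most $2\beta+2$. Condition 3 thus holds with $\Gamma=e^{4\beta+4}$. It is a family of inequalities between probabilities of cylinder events, so it survives the limit.

Finally, if $u+B$ lies in the cell $U$, Jensen's inequality gives $\mu^V[(m_u^{u+B})^2]\ge\mu^V[(m_u^U)^2]$. The limit therefore has $\mathbb E(m_0^B)^2\ge q$ for every interval $B\ni0$. Let $B\uparrow\mathbb Z$. $\square$

### B. All pure states have the same pair correlations

The next argument compares a bulk response with a boundary bound, as in Aizenman and Wehr [11]. The slowly varying test function is borrowed from the theory of rigid stationary processes [12].

**Lemma 2.** *Under an admissible law, each $x_e$ is almost surely a function of $J$.*

*Proof.* Given $J$, draw $\sigma^1$ and $\sigma^2$ independently from $\mu_J$. Let $Z_I(J,\sigma)$ be the partition function of an interval $I$ with boundary condition $\sigma$, and put
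$$
D_I=\log Z_I(J,\sigma^1)-\log Z_I(J,\sigma^2).
$$
Its modulus is at most $2\beta$ times the number of bonds leaving $I$. Since $\rho=2$,
$$
\|D_I\|_2\le K\log|I|. \tag{9}
$$

Let $\theta_e$ reverse the sign of $J_e$ and leave the spins unchanged. For a bond $e\subset I$,
$$
\log Z_I-\log Z_I\circ\theta_e=-\log\left(\cosh2\beta-J_e\,x_e^I\sinh2\beta\right), \tag{10}
$$
where $x_e^I$ is the mean of $\sigma_u\sigma_v$ given the spins outside $I$. Consequently $D_I-D_I\circ\theta_e$ converges in $L^2$, as $I\uparrow\mathbb Z$, to a bounded variable $\Delta_e$. By condition 3, the relation $\Delta_e\circ\theta_e=-\Delta_e$ passes to the limit.

Let $\varrho_e\le\Gamma^2$ be the density of the two-replica law transported by $\theta_e$, and put $\psi_e=(1+\varrho_e)\Delta_e$. A change of variables gives
$$
\mathbb E[\psi_eD_I]=\mathbb E\left[\Delta_e\,(D_I-D_I\circ\theta_e)\right]. \tag{11}
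$$

Fix $d\ge1$, and take $e_y=\{y,y+d\}$ and $I=[1,2n^2]$ with $n>d$. For $y<-n$ the right side of Eq. (11) vanishes. For $n<y\le n^2$ it equals $\mathbb E\Delta_{e_0}^2+o(1)$, uniformly in $y$. Summing with weights $1/y$ and using Eq. (9), we obtain
$$
\left(\mathbb E\Delta_{e_0}^2+o(1)\right)\log n\le K\log n\;\Big\|\sum_{n<|y|\le n^2}\frac{\psi_{e_y}}y\Big\|_2 .
$$

The sequence $\psi_{e_y}$ is bounded and stationary. The square of the last norm is therefore the integral of $|2\sum_{n<y\le n^2}y^{-1}\sin y\phi|^2$ against a finite spectral measure. These sine sums are uniformly bounded and tend to zero for every $\phi$. By dominated convergence the norm tends to zero, so $\Delta_e=0$.

The right side of Eq. (10) is strictly monotone in $x_e^I$. Hence $x_e(\sigma^1)=x_e(\sigma^2)$ when $J_e\ne0$. Changing $J_e$ from $0$ to $1$ at fixed spins replaces $x_e$ by $(x_e+t)/(1+tx_e)$, so condition 3 extends the equality to $J_e=0$. Two conditionally independent copies of $x_e$ agree, which proves the lemma. $\square$

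### C. Domain walls

The recursion in the next proof adapts the argument of Dekking and Host [13] for branching random walks.

**Lemma 3.** *Under an admissible law, $\hat m_0=0$ almost surely.*

*Proof.* Suppose $q=\mathbb E\,\hat m_0^2>0$. For $u$ in a cell $U$, let $\delta_u=\mathbb E|m_u^U-\hat m_u|$. The number
$$
\delta=\frac1\ell+\frac1R\sum_{u\in U}\delta_u
$$
can be made arbitrarily small by taking $R$ and $\ell$ large.

Define $w_e=\operatorname{artanh}f_e$ for an isolated bond and $w_e=\beta J_e\sigma_u\sigma_v$ for every other pair. Then $|w_e|\le\beta$. For a finite union of cells $I$, let $E(I)$ be the sum of $w_e$ over the bonds leaving $I$. We claim that
$$
\mathbb E\,e^{-2E(I)}=1. \tag{12}
$$
With $\beta J_e\sigma_u\sigma_v$ in place of every $w_e$, this follows by reversing the spins of $I$. Now average over the cell interiors at both ends of each isolated bond leaving $I$. By Eq. (8), this turns $e^{-2\beta J_e\sigma_u\sigma_v}$ into $(1-f_e)/(1+f_e)=e^{-2w_e}$, independently for each such bond. This proves Eq. (12).

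*Step 1: long bonds have almost no bias.* Let $e=\{u,v\}$ be long, with cells $U$ and $U'$. Since $x_e=\mu_J(m_u^Um_v^{U'}\mid\mathcal T)$,
$$
\mathbb E\,|m_u^Um_v^{U'}-x_e|\le2(\delta_u+\delta_v).
$$

Let $\mathcal N$ be the event that no long bond other than $e$ meets $U\cup U'$. It is independent of $J_e$ and has probability at least $1-K/\ell$. On $\mathcal N\cap\{J_e=0\}$ we have $m_u=m_u^U$ and $m_v=m_v^{U'}$.

By Lemma 2, the value $x_e^0$ of $x_e$ at $J_e=0$ is a function of the other couplings. Condition 3 then gives
$$
\mathbb E\left[\,|m_um_v-x_e^0|\,\mathbf 1_{\mathcal N}\;\middle|\;J_e\ne0\right]\le K(\delta_u+\delta_v).
$$
The variable $\mathbf 1_{\mathcal N}\operatorname{artanh}(tJ_ex_e^0)$ has mean zero, because the sign of $J_e$ is symmetric. Summing over the pairs between cells $i$ and $j$, with $|i-j|>\ell$, we find
$$
\sum_e|\mathbb E\,w_e|\le K\delta\,|i-j|^{-2}. \tag{13}
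$$
The same comparison with $J_e=0$ gives the lower bound
$$
\mathbb E\,w_e^2\ge c\,|u-v|^{-2}\left[\mathbb E\,\hat m_u^2\hat m_v^2-K(\delta_u+\delta_v+1/\ell)\right]_+ . \tag{14}
$$

*Step 2: a recursion for the wall free energy.* Let $B$ be an interval of $3^k$ cells, and let $y$ run over the right boundaries of these cells. Let $S_B(y)$ be the sum of $w_e$ over the bonds that cross $y$ and have an endpoint in $B$. Define
$$
\Phi(B)=\log\Big(3^{-k}\sum_ye^{-2S_B(y)}\Big),\qquad\phi_k=\mathbb E\,\Phi(B).
$$

Take consecutive intervals $B_0,B_1,B_2,B_3$ of $3^k>\ell$ cells each, and let $B=B_1\cup B_2\cup B_3$. For $y$ in $B_i$ we have $S_B(y)=S_{B_i}(y)+g_i$. Here $g_i$ sums $w_e$ over the bonds that jump over all of $B_i$ and have an endpoint in $B$. Equation (13) gives $|\mathbb E\,g_i|\le K\delta$.

Put $h_i=\Phi(B_i)-2g_i$. The inequality of arithmetic and geometric means yields
$$
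\Phi(B)=\log\frac{e^{h_1}+e^{h_2}+e^{h_3}}3\ge\frac{h_1+h_2+h_3}3+\frac23F,\qquad F=\log\cosh\frac{h_1-h_3}2. \tag{15}
$$

*Step 3: a gain at every scale.* Consider the pairs between $B_0$ and $B_2$. By the ergodic theorem, the averages of $\hat m_u^2$ over these two intervals converge in $L^2$ to the same variable, whose mean is $q$. For small $\delta$ and large $k$, Eq. (14) therefore gives $\mathbb E\sum_ew_e^2\ge cq^2$, the sum running over these pairs.

Let $e_*$ be the first of these pairs, in a fixed order, that maximizes $|w_e|$. The number $N$ of bonds among them satisfies $\mathbb E N^2\le K$, and $\sum_ew_e^2\le\beta N|w_{e_*}|$. The Cauchy-Schwarz inequality gives $\mathbb E\,w_{e_*}^2\ge cq^4$.

For such a pair $e$, the map $\theta_e$ reverses $w_e$ and preserves all the other weights. It changes $h_1$ by $4w_e$, leaves $h_3$ unchanged, and preserves the event $\{e_*=e\}$. Thus $F+F\circ\theta_e\ge\log\cosh w_e$. Integrating over $\{e_*=e\}$, summing over $e$ and using condition 3, we get
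$$
(1+\Gamma)\,\mathbb E F\ge\mathbb E\log\cosh w_{e_*}\ge cq^4 .
$$
With Eq. (15), this shows that for all large $k$
$$
\phi_{k+1}\ge\phi_k+cq^4-K\delta. \tag{16}
$$

*Step 4: the contradiction.* Let $B'$ and $B$ be adjacent intervals of $3^k$ cells, with $B'$ on the left. Let $I_y$ consist of $B'$ and the part of $B$ to the left of $y$. Let $G$ sum $w_e$ over the bonds from $B'$ to the complement of $B'\cup B$. Then
$$
|E(I_y)-S_B(y)-G|\le\beta N',
$$
where $N'$ counts the bonds from $B$ to the left of $B'$.

We have $\mathbb E N'\le K$. Equation (13) gives $|\mathbb E\,G|\le K\delta k+O(1)$, where the last term comes from the short bonds and does not depend on $k$. Equation (12) and Jensen's inequality now imply
$$
0\ge\mathbb E\log\Big(3^{-k}\sum_ye^{-2E(I_y)}\Big)\ge\phi_k-K\delta k-O(1).
$$
For small $\delta$ this contradicts Eq. (16). $\square$

## IV. The cluster method

In this section $3/2\le\rho\le2$, $T\ge T_0$ and $R^{2-\rho}\le2$. Distances are measured in cells.

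### A. Cluster representation

We apply the Edwards-Sokal construction [14] to the effective factors (8). The system is a ring, or a finite union of cells $\Lambda$ with boundary condition $\tau$. Some cells are *marked*. An isolated bond is *simple* if both its cells are unmarked and belong to the system.

For simple bonds we make one of two choices:
$$
\text{(i)}\ \ \bar f_e=|f_e|,\qquad\qquad\text{(ii)}\ \ \bar f_e=tM_uM_v.
$$
Each simple bond is open or closed, and all other bonds are open. The spins and bond states have the joint law
$$
\nu=\frac1{Z_J}\prod_{e\text{ not simple}}(1+tJ_e\sigma_u\sigma_v)\prod_{e\text{ simple, open}}(\bar f_e+f_e)\prod_{e\text{ closed}}(1-\bar f_e). \tag{17}
$$
By Eq. (8), $Z_J=\sum_\sigma\prod_e(1+tJ_e\sigma_u\sigma_v)$, and the spins in marked cells have their Gibbs distribution under $\nu$.

Open bonds join the cells into clusters. Reversing all spins of a cell reverses its $m_u$ and preserves every $\bar f_e$. Hence $\nu$ is invariant under reversal of any cluster that has no bond leaving the system. For $u,v$ in marked cells it follows that
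$$
|\langle\sigma_u\sigma_v\rangle_{\rm ring}|\le\nu(u\leftrightarrow v),\qquad
|\langle\sigma_u\rangle_\Lambda^\tau|\le\nu(u\leftrightarrow\Lambda^c). \tag{18}
$$

### B. Comparison with independent links

A *polymer* $P$ is a finite set of long pairs that is connected when each cell is contracted to a point. It is *simple* if it is one pair with unmarked cells, and *compound* if it has at least two pairs. It is *open* if it is a connected component of the long bonds inside the system and its bonds are open.

With $p_e=\mathbb P(J_e\ne0)$, set
$$
z_e=\frac{4p_e}{(1-p_e)(1-t)},\qquad z(P)=\prod_{e\in P}z_e .
$$
For cells at distance $d>\ell$ we have $2R^2z_e\le\alpha(d):=Kd^{-\rho}$. Put $\alpha(d)=0$ for $d\le\ell$, and $\eta=\sum_{d\in\mathbb Z}\alpha(|d|)\le K\ell^{-1/2}$. For large $\ell$ and cells $i\ne j$ at distance $d$,
$$
\sum_{P\ni i,j\ \text{compound}}2^{|P|}z(P)\le K\eta\,d^{-\rho}. \tag{19}
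$$

To prove this, let $Y_n$ bound the sum of $2^{|P|}z(P)$ over the polymers through any one cell with at most $n$ pairs, the empty set included. Removing the pairs at that cell shows that we may take $Y_n=\exp(\eta Y_{n-1})$ and $Y_0=1$. If $\eta\le1/e$, all these sums are at most $Y=e^{e\eta}$.

A polymer through $i$ and $j$ consists of a path between them, with polymers attached to the cells of the path. The left side of Eq. (19) is therefore at most
$$
(Y^2-1)\,\alpha(d)+\sum_{n\ge2}Y^{n+1}\alpha^{*n}(d). \tag{20}
$$
One of the $n$ steps has length at least $d/n$, so $\alpha^{*n}(d)\le Kn^3\eta^{n-1}d^{-\rho}$. This gives Eq. (19).

Attach to cell $i$ the number $\gamma_i=Q^{1/2}$ in case (i), or $\gamma_i=W$ in case (ii), computed with the long bonds erased. It depends only on the short couplings touching that cell. Given the short couplings, the *link model* has two kinds of links:

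- a link of weight $\alpha(d)\gamma_i\gamma_j$ for each two unmarked cells at distance $d$;
- a link of weight $z(P)$ for each polymer $P$ that is not simple.

A link of weight $z$ is present with probability $1-e^{-2z}$, independently of the others. It joins all its cells. The short bonds are kept as they are.

We also define a *thinned graph* $H$. Given $J$, it keeps each simple bond independently with probability $\min\{1,4M_uM_v/(1-t)\}$, and it keeps all other bonds. Its kept bonds are called open.

**Lemma 4.** *Let $\ell$ be large, and condition on the short couplings. At the level of cells, the link model stochastically dominates the open polymers in each of two cases:*

*(i) the disorder average of $\nu$ with choice (i), at fixed $\tau$ and fixed bonds leaving $\Lambda$, provided these bonds meet only marked cells;*

*(ii) the graph $H$.*

*Proof.* We bound the probability that $P$ is open, given which other polymers are open. Deleting the bonds of $P$ leaves every other polymer unchanged. It therefore suffices to bound the ratio of the probabilities before and after deletion, summed over the signs on $P$.

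The disorder contributes $\prod_{e\in P}p_e/(1-p_e)$ to this ratio. In case (ii) the ratio is thus at most $z(P)$, and at most $z_eM_uM_v$ if $P$ is simple.

In case (i) we condition on $\sigma$ as well. The normalizations $Z_J$ contribute at most $(1-t)^{-|P|}$. Averaged over the signs, the factors of $P$ in Eq. (17) give $1$, or $t|m_um_v|$ if $P$ is simple. The ratio is at most $z(P)$ or $z_e|m_um_v|$, respectively.

Revealing the polymers one at a time gives domination by independent variables with these probabilities. For two given cells, the probabilities of the simple polymers sum to at most $\alpha(d)\gamma_i\gamma_j$, whatever $\sigma$ is. Finally, $z\le1-e^{-2z}$ for $z\le1/2$. $\square$

In the rest of this section we assume that, for a small $\delta>0$,
$$
\mathbb E\,\gamma_0^2\le\delta^2,\qquad\eta\le\delta. \tag{21}
$$

### C. Breaks

A link is *small* if its diameter is at most $s$, and *large* otherwise. A small link spans the shortest interval containing its cells. An *$s$-break* is a cell boundary crossed by no short bond and spanned by no present small link. The next lemma is a version, for this dependent model, of the dissociation argument of Aizenman and Newman [15].

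**Lemma 5.** *Let $s^{2-\rho}\le2$, and take three consecutive blocks of $s$ unmarked cells. There is an event $\mathcal G$, determined by the short couplings touching these blocks, such that $\mathbb P(\mathcal G)\to1$ as $s\to\infty$. On $\mathcal G$, for large $s$, the conditional probability that the middle block contains no $s$-break is at most $K\delta$. The required size of $s$ depends only on $A,T_0,R,\ell,\delta$.*

*Proof.* Let $b_s=\lceil\log^2s\rceil$. Define $\mathcal G$ by two requirements on every window of $b_s$ cells in the three blocks. The mean of $\gamma_i$ over the window is at most $2\delta$, and some boundary in it is crossed by no short bond.

A given boundary is uncrossed with a probability bounded below in terms of $A,R,\ell$. All the variables involved have finite range of dependence. Splitting them into independent families and applying Hoeffding's inequality shows that $\mathbb P(\mathcal G)\to1$.

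Fix short couplings in $\mathcal G$. Choose uncrossed boundaries $y_1<\dots<y_n$ inside the middle block, at least $b_s$ apart, with $n\ge s/(3b_s)$. Here boundary $y$ lies between cells $y$ and $y+1$. Let $\lambda_{jk}$ be twice the total weight of the small links spanning both $y_j$ and $y_k$. For $j\le k$, sum over the leftmost cell $i$ of a link and use Eq. (19):
$$
\lambda_{jk}\le K\sum_{y_j-s<i\le y_j}\frac{\gamma_i+\delta}{y_k+1-i}.
$$
Grouping the cells into windows gives
$$
\lambda_{jj}\le K\log b_s+K\delta\log s,\qquad
\lambda_{jk}\le K\delta\Big(1+\log\frac{3n}{|j-k|}\Big)\quad(j\ne k).
$$

The variable $X=\sum_je^{\lambda_{jj}}\mathbf 1\{y_j\text{ is a break}\}$ has conditional mean $n$. Its conditional second moment is
$$
\sum_{j,k}e^{\lambda_{jk}}\le n\,b_s^Ks^{K\delta}+\sum_{j\ne k}\Big(\frac{3en}{|j-k|}\Big)^{K\delta}\le n^2\left(1+K'\delta+o(1)\right).
$$
Chebyshev's inequality bounds the probability that $X=0$. $\square$

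### D. Connection probability

We use Finner's inequality [16] in the following form. Let $F_i\ge0$ be functions of a family of independent variables, with each variable entering at most two of the functions. Then $\mathbb E\prod_iF_i\le\prod_i\|F_i\|_2$.

**Lemma 6.** *There is $\delta_0=\delta_0(A,T_0)>0$ with the following property. Assume Eq. (21) with $\delta=\delta_0$, and let $2-\rho$ be small enough in terms of $A,T_0,R,\ell$. Mark two cells $0$ and $x$ at distance $d\ge1$, on the line or on a large ring. Then in the link model*
$$
\mathbb P(0\leftrightarrow x)\le K_1d^{-\rho},\qquad K_1=K_1(A,T_0,R,\ell).
$$
*If the pairs between the $M$-neighborhoods of $0$ and $x$ are removed from the model, the bound becomes $(\epsilon_M+o(1))\,d^{-\rho}$ as $d\to\infty$. Here $\epsilon_M\to0$ as $M\to\infty$, and both bounds are uniform in the size of the ring.*

*Proof.* By Lemma 5 we can take $\delta_0$ small and then $s$ large, so that a middle block lacks a break with probability at most $1/4$. We require $s^{2-\rho}\le2$.

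The breaks divide the system into segments. If $0\leftrightarrow x$, choose a connection between their segments using the smallest number $n$ of large links. The links $P_1,\dots,P_n$ are then distinct, and so are the $n+1$ segments visited. Only $P_1$ can touch cell $0$, and only $P_n$ can touch cell $x$.

Let $P_i$ lead from cell $u_i$ to cell $v_i$, and set $v_0=0$ and $u_{n+1}=x$. The cells $v_i$ and $u_{i+1}$ are joined by an arc without breaks, and these arcs are disjoint. An arc of length $l$ contains $\lfloor(l-2)_+/3s\rfloor$ disjoint triples of blocks that avoid its end cells. These triples contain no marked cell, and each middle block lacks a break.

We take a union bound over these data and first average over the large links. A simple link $P_i$ contributes at most $2\alpha\gamma_{v_i}$. The factors $\gamma_{v_i}$ and the events for the triples are attached to disjoint sets of cells. Each short coupling enters at most two of them, and the randomness of each small link enters at most one. Finner's inequality therefore replaces each $\gamma_{v_i}$ by $\delta$ and each triple by $1/2$.

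Let $g(v,u)$ be the sum of $2^{-\lfloor(l-2)_+/3s\rfloor}$ over the one or two arcs from $v$ to $u$. For cells $u\ne v$ at distance $d'$, let
$$
k(u,v)=2\delta\,\alpha(d')\mathbf 1\{d'>s\}+2\sum_{P\ni u,v\ \text{large, compound}}z(P).
$$
Let $\bar k$ be the same kernel without the factor $\delta$; we use it for $P_1$ and $P_n$. We have shown that
$$
\mathbb P(0\leftrightarrow x)\le\Big[g+g*\bar k*g+\sum_{n\ge2}g*\bar k*g*(k*g)^{*(n-2)}*\bar k*g\Big](0,x). \tag{22}
$$

A large polymer through $u$ contains a cell farther than $s/2$ from $u$, and it has at most $2^{|P|}$ cells. Equation (19) thus gives $\|k\|_1\le K\delta s^{1-\rho}$. Also $\|g\|_1\le Ks$. Hence
$$
\|k\|_1\|g\|_1\le K\delta s^{2-\rho}\le\tfrac12
$$
if $\delta_0$ is small. This choice of $\delta_0$ does not depend on $R$, $\ell$ or $s$.

Each of the three kernels is bounded by an $s$-dependent constant times the distance to the power $-\rho$. In the $n$th term of Eq. (22), the longest of the $2n+1$ steps has length at least $d/(2n+1)$. That term is therefore $O\big((2n+1)^32^{-n}d^{-\rho}\big)$. This proves the first claim.

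For the second claim, note that we have bounded Eq. (22) by $d^{-\rho}$ times a uniformly convergent series. The series runs over $n$, the position of the longest step and the displacements of the other steps. The terms in which the other steps have total length above $M/2$ thus contribute at most $\epsilon_Md^{-\rho}$.

In the remaining terms, the longest step joins the $M/2$-neighborhoods of $0$ and $x$. If it is an arc, its weight is exponentially small in $d$. It cannot be a single pair, since those pairs were removed.

If it is a compound polymer, expand it over paths as in Eq. (20). The longest pair of the path cannot join the two $M$-neighborhoods, so the other pairs have total length above $M/2$. The same tail argument bounds the weight of this step by $\epsilon_Md^{-\rho}$. $\square$

## V. Results for the paramagnetic phase

### A. Arbitrary boundary conditions at $\rho=2$

Proposition 1 says that no single boundary condition magnetizes many sites. We now allow a different boundary condition for each site.

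**Proposition 2.** *If $\rho=2$ and $\beta<\infty$, then $\mathbb E\,W([1,n])\to0$ as $n\to\infty$.*

*Proof.* The quantity $\max_\tau|\langle\sigma_0\rangle_\Lambda^\tau|$ decreases to a limit $M_\infty$ as $\Lambda\uparrow\mathbb Z$. Any fixed neighborhood of a typical site of $[1,n]$ lies in the interior of $[1,n]$ with probability tending to one. It therefore suffices to show that $\mathbb E M_\infty=0$.

Fix an integer $b\ge4$, and a small $\delta$ to be chosen in terms of $b$. By Proposition 1 there are $R$ and $\ell$ satisfying Eq. (21) with choice (i). Let $\Lambda$ consist of the cells $|i|\le b^{2k+3}$. Mark cell $0$, which contains the origin, and all cells with $|i|>b^{2k+2}$.

Consider the $k$ scales $s=b^j$ with $k<j\le2k$. Call a scale *clear* if the following hold:

- the event $\mathcal G$ of Lemma 5 holds for the middle block $(2s,3s]$ and for its mirror image;
- the mean of $\gamma_i$ over $|i|\le3s$ is at most $2\delta$;
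- no component of the long bonds in $\Lambda$ with diameter above $bs$ meets $[-3s,3s]$.

By Eq. (19) and the bound on single pairs, a scale fails to be clear with probability at most $K/b+o(1)$ as $k\to\infty$.

Let $\mathcal E$ be the event that the couplings satisfy three conditions:

- at least half of the scales are clear;
- all bonds leaving $\Lambda$ start from cells with $|i|>b^{2k+2}$;
- the number $N$ of bonds leaving $\Lambda$ is at most $b\,\mathbb E N$.

Markov's inequality gives $\mathbb P(\mathcal E^c)\le K/b+o(1)$. On $\mathcal E$ we have $N\le Kb\,(k\log b+\log R)$.

Suppose that $\mathcal E$ holds and cell $0$ is connected to $\Lambda^c$. Then the open polymers produce a *failure* at every clear scale. This means that one of the two middle blocks has no $s$-break, or that an open polymer with diameter in $(s,bs]$ meets $[-3s,3s]$. Without a failure, the two breaks would enclose the cluster of cell $0$.

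In the link model, fix short couplings satisfying the first two requirements of a clear scale. Lemma 5 and a first moment bound show that a failure has probability at most $K\delta+K/s\le K'\delta$. Different scales use disjoint sets of links, so their failures are conditionally independent.

Failures are increasing events, so Lemma 4(i) applies. Condition on the bonds leaving $\Lambda$, and sum over the at most $2^k$ possible sets of clear scales. For each fixed $\tau$,
$$
\mathbb E\left[\mathbf 1_{\mathcal E}\,\nu^\tau(0\leftrightarrow\Lambda^c)\;\middle|\;\text{bonds leaving }\Lambda\right]\le2^k(K\delta)^{k/2}.
$$

There are at most $2^N$ distinct boundary conditions. Equation (18) now gives
$$
\mathbb E\max_\tau|\langle\sigma_0\rangle_\Lambda^\tau|\le\frac Kb+o(1)+2^{Kb(k\log b+\log R)}\,2^k(K\delta)^{k/2}.
$$
Since $K$ does not depend on $R$, we can choose $\delta=\delta(b)$ so that the last term vanishes as $k\to\infty$. Thus $\mathbb E M_\infty\le K/b$ for every $b$. $\square$

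### B. Uniqueness and decay of correlations near $\rho=2$

*Proof of Theorem 1.* Consider the triples $(\rho,p,\beta)$ with $3/2\le\rho\le2$, $p\in\mathcal P(A,\rho)$ and $0\le\beta\le1/T_0$. They form a compact set under pointwise convergence.

For fixed $R$, $\mathbb E\,W([1,R])$ is continuous on this set. Indeed, it depends on finitely many couplings and on the independent events $u\in\partial[1,R]$, whose probabilities are continuous by dominated convergence.

By Proposition 2, the open sets $\{\mathbb E\,W([1,R])<\delta_0^2\}$, with $R$ a power of two, cover the slice $\rho=2$. Finitely many of them cover all triples with $\rho\ge2-\varepsilon$, for some $\varepsilon>0$. Fix $\ell$ with $\eta\le\delta_0$. Decrease $\varepsilon$ so that $R^{\varepsilon}\le2$ and Lemma 6 applies for each of these values of $R$. With choice (ii) we have $\gamma_0^2\le\gamma_0\le W$, so Eq. (21) holds.

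Under $\nu$ with choice (ii), the simple bonds are independent given the spins. Each is open with probability
$$
\frac{\bar f_e+f_e}{1+f_e}\le\frac{2M_uM_v}{1-t}.
$$
Hence, for every $J$ and any boundary conditions, $H$ dominates even the union of two independent samples of the open bonds. Equation (18) and Lemmas 4(ii) and 6 give Eq. (4) on large rings. Small rings and short distances are absorbed in $K_*$.

Lemma 6 also shows that the clusters of $H$ on $\mathbb Z$ are almost surely finite when no cell is marked. This remains true if finitely many cells are marked, because that adds only finitely many bonds.

For uniqueness we use the exchange argument of disagreement percolation [17]. Let $O$ be a local observable, and mark the cells on which it depends. Take independent samples of $\nu$ in $\Lambda$ with boundary conditions $\tau$ and $\tau'$. Let $S$ be the union of the clusters of the marked cells, formed with the bonds that are open in either sample.

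The bonds leaving $S$ inside $\Lambda$ are closed in both samples. With choice (ii), their weights do not depend on the spins. If $S$ has no bond to $\Lambda^c$, exchanging the two samples on $S$ is therefore a weight-preserving involution. Consequently
$$
|\langle O\rangle_\Lambda^\tau-\langle O\rangle_\Lambda^{\tau'}|\le2\|O\|_\infty\,\mathbb P\left(\text{a marked cell}\leftrightarrow\Lambda^c\text{ in }H\mid J\right).
$$
The right side does not depend on $\tau$ or $\tau'$, and it tends to zero almost surely. The Gibbs measure is thus unique.

Uniqueness has the following consequence. Fix the spins on $\partial B$ for an interval $B\ni0,r$. The resulting mean of $\sigma_0\sigma_r$ converges to $\langle\sigma_0\sigma_r\rangle$ as $B\uparrow\mathbb Z$, uniformly in the fixed spins. On a ring, the joint law of $\partial B$ and the couplings inside $B$ converges to that on $\mathbb Z$. Hence $\langle\sigma_0\sigma_r\rangle$ converges in law as $L\to\infty$. This gives Eq. (4) for $L=\infty$, and also $C_L(r)\to C_\infty(r)$. $\square$

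### C. Correlation tail and correlation length

Equation (5) is the spin glass analogue of the Newman-Spohn asymptotics for long-range ferromagnets [18].

*Proof of Theorem 2.* Equation (4) and dominated convergence give $\chi_L\to\chi$.

Fix $M$, and count the bonds between the site intervals $[-M,M]$ and $[r-M,r+M]$. Two or more such bonds occur with probability $O(r^{-2\rho})$. Samples with no such bond contribute at most $(\epsilon_M+o(1))r^{-\rho}$ to $C_L(r)$, by the second part of Lemma 6.

Suppose there is exactly one such bond, $e=\{u,v\}$. For given $u$ and $v$ this has probability $p(r)(1+o(1))$. With $\langle\cdot\rangle_0$ the thermal average after removing it,
$$
\langle\sigma_0\sigma_r\rangle=\frac{\langle\sigma_0\sigma_r\rangle_0+tJ_e\langle\sigma_0\sigma_u\sigma_v\sigma_r\rangle_0}{1+tJ_e\langle\sigma_u\sigma_v\rangle_0}.
$$
The law of the remaining couplings is within $o(1)$ of the original law in total variation. By Eq. (4), both two-spin averages on the right tend to zero in probability.

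For the four-spin average, condition on the boundary spins of two intervals of fixed length centered at $0$ and $r$. The conditional average factorizes into the conditional means of $\sigma_0\sigma_u$ and $\sigma_v\sigma_r$.

As shown at the end of Sec. V B, each factor is approximated by a function of the disorder in its own interval, uniformly in the boundary spins. The mean error tends to zero as the intervals grow. The disorder in the two intervals, including their boundary sets, becomes independent as $r\to\infty$. Therefore
$$
\mathbb E\langle\sigma_0\sigma_u\sigma_v\sigma_r\rangle_0^2\longrightarrow C_\infty(u)\,C_\infty(v-r)
$$
at fixed $u$ and $v-r$. Summing over $u$ and $v$ gives
$$
\frac{C_L(r)}{p(r)}=t^2\Big[\sum_{|u|\le M}C_\infty(u)\Big]^2+O(\epsilon_M)+o(1).
$$
Letting $M\to\infty$ proves Eq. (5), uniformly in finite $L$ and hence also for $L=\infty$.

Finally, put $k=2\pi/L$. Bounded distances contribute $O(k^2)$ to the sum below. Equation (5) and a Riemann sum give
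$$
\tilde C_L(0)-\tilde C_L(k)=\sum_rC_L(r)(1-\cos kr)=\left(\kappa_\rho\,a\,t^2\chi^2+o(1)\right)k^{\rho-1}.
$$
Since $\tilde C_L(k)\to\chi$, substitution in Eq. (3) yields Eq. (6). $\square$

## VI. Discussion

At $\rho=2$, Eq. (6) reads
$$
\frac\chi\xi=\frac{\coth^2(1/T)}{\left[2\,\mathrm{Si}(\pi)-4/\pi\right]a}\qquad\text{for every }T>0.
$$
The ratio decreases on cooling and tends to a positive constant. Neither a logarithmic correction nor the fitted form $\chi\propto\xi^{1-0.16(2)}$ considered in Ref. [3] can therefore hold asymptotically. The identity has no adjustable parameter, so it can serve as a test of infinite volume extrapolations.

Theorem 1 says more than that the Edwards-Anderson order parameter vanishes. That property alone would allow a low-temperature phase with infinite susceptibility, or several Gibbs states selected by boundary conditions adapted to the sample. Both are excluded.

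The proof uses compactness and gives no explicit values for $\varepsilon$ or $K_*$. It does not determine how $\xi$ behaves as $T\to0$, nor how fast $T_c(\rho)$ vanishes. In particular, it does not decide between the law $\log\xi\propto T^{-1/2}$ fitted in Ref. [3] and the prediction of Ref. [9]. We make no claim about the transitions observed at $\rho=5/3$ and $9/5$. The fully connected model is also outside our argument, which needs finitely many bonds to leave each interval.

## VII. Conclusions

The bond diluted Levy spin glass with $\rho=2$ has a unique Gibbs measure, a finite susceptibility and a finite correlation length at every positive temperature. The same holds above any fixed $T_0>0$ once $\rho$ is close enough to $2$, so the critical temperature vanishes at the threshold. Throughout this region the correlation function is asymptotic to $\tanh^2(1/T)\,\chi^2$ times the bond probability, and this fixes the relation between $\xi$ and $\chi$ exactly.

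## References

[1] G. Kotliar, P. W. Anderson and D. L. Stein, Phys. Rev. B **27**, 602 (1983).

[2] L. Leuzzi, G. Parisi, F. Ricci-Tersenghi and J. J. Ruiz-Lorenzo, Phys. Rev. Lett. **101**, 107203 (2008).

[3] L. Leuzzi, G. Parisi, F. Ricci-Tersenghi and J. J. Ruiz-Lorenzo, *Infinite volume extrapolation in the one-dimensional bond diluted Levy spin-glass model near its lower critical dimension*, arXiv:1412.3954.

[4] M. Campanino, E. Olivieri and A. C. D. van Enter, Commun. Math. Phys. **108**, 241 (1987).

[5] N. Read, *Triviality of the ground-state metastate in long-range Ising spin glasses in one dimension*, arXiv:1709.05270.

[6] S. Franz, *Phase transitions in 1D spin glass models with power law interactions with and without a random field*, arXiv:2612.43423.

[7] M. Okuyama and M. Ohzeki, *Existence of a spin-glass phase in Ising spin glasses with long-range interactions in arbitrary dimensions*, preprint (December 2026).

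[8] S. Franz, G. Parisi and F. Ricci-Tersenghi, *Replica symmetry breaking in long-range spin glasses: the Dyson hierarchical model and the one-dimensional ring, with and without a random field*, arXiv:2612.47081.

[9] M. A. Moore, Phys. Rev. B **82**, 014417 (2010).

[10] C. M. Newman and L. S. Schulman, Commun. Math. Phys. **104**, 547 (1986).

[11] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[12] S. Ghosh and Y. Peres, arXiv:1211.2381; A. I. Bufetov, Y. Dabrowski and Y. Qiu, arXiv:1507.00670.

[13] F. M. Dekking and B. Host, Probab. Theory Relat. Fields **90**, 403 (1991).

[14] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

[15] M. Aizenman and C. M. Newman, Commun. Math. Phys. **107**, 611 (1986).

[16] H. Finner, Ann. Probab. **20**, 1893 (1992).

[17] J. van den Berg, Commun. Math. Phys. **152**, 161 (1993).

[18] C. M. Newman and H. Spohn, unpublished (1998); Y. Aoun, *Sharp asymptotics of correlation functions in the subcritical long-range random-cluster and Potts models*, Electron. Commun. Probab. **26** (2021).
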